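# A short proof of the square function and maximal function estimates for $B_1D_1+D_2B_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosén proved square function and non-tangential maximal function estimates for first order operators $B_1D_1+D_2B_2$ with unrelated accretive coefficients. We give a short proof that does not assume the solution of the Kato square root problem. A factorization reduces the theorem to a single operator $DB$. One approximation of the resolvent of $DB$ then serves for both estimates. A telescoping sum of matrices replaces the sectorial decomposition, stopping time and bootstrap of the usual $T(b)$ argument.

## 1. Introduction

### 1.1. The theorem

Call a pair $(D,B)$ of operators in $L^2(\mathbb R^n;\mathbb C^m)$ *admissible* if the following hold.

* $D=-i\sum_j A_j\partial_j$, with constant Hermitian matrices $A_j$ and maximal domain, so that $D$ is self-adjoint. Moreover, $\|\nabla f\|\lesssim\|Df\|$ for $f\in\operatorname{dom}D\cap\operatorname{ran}D$.
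* $B$ is multiplication by a bounded matrix function, and there is $\kappa>0$ with $\operatorname{Re}(Bh,h)\ge\kappa\|h\|^2$ for all $h\in\overline{\operatorname{ran}D}$.

The *angle* of the pair is the supremum of $|\arg(Bh,h)|$ over such $h\neq0$. It is less than $\pi/2$.

Let $S_\alpha=\{\pm re^{i\theta}:r\ge0,\ |\theta|\le\alpha\}$, with interior $S^o_\alpha$. Let $\Psi_\mu$ be the set of holomorphic $\psi$ on $S_\mu^o$ with $|\psi(z)|\lesssim\min(|z|^\delta,|z|^{-\delta})$ for some $\delta>0$. Call $\psi$ *non-degenerate* if it vanishes identically on neither half of $S^o_\mu$. For a function $F_t(x)$ on the upper half-space, put
$$
\|F_t\|_{\rm sq}^2=\int_0^\infty\|F_t\|^2\,\frac{dt}t,\qquad
\widetilde N_*F(x)^2=\sup_{t>0}\frac1{|W(t,x)|}\iint_{W(t,x)}|F_s(y)|^2\,ds\,dy,
$$
where $W(t,x)=\{(s,y):t/2<s<2t,\ |y-x|<t\}$. Other Whitney regions change only the constants below.

**Theorem 1** (Rosén [R, Theorem 1.1]). *Let $(D_1,B_1)$ and $(D_2,B_2)$ be admissible in $L^2(\mathbb R^n;\mathbb C^N)$, with $\operatorname{ran}D_2\subset\ker D_1$. Let $\omega$ be the larger of their angles, and let $\omega<\mu<\pi/2$. Define*
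$$T=B_1D_1+D_2B_2,\qquad \operatorname{dom}T=\{f\in\operatorname{dom}D_1: B_2f\in\operatorname{dom}D_2\}.$$

**(a)** *$T$ is closed and densely defined, $\sigma(T)\subset S_\omega$, and*
$$\|(\lambda-T)^{-1}\|\lesssim|\lambda|/\operatorname{dist}(\lambda,S_\omega)^2,\qquad\lambda\notin S_\omega. \tag{1}$$
*For $\lambda\notin S_\mu$ we have $\|(\lambda-T)^{-1}\|\lesssim_\mu 1/|\lambda|\le1/\operatorname{dist}(\lambda,\sigma(T))$.*

**(b)** *If $\psi\in\Psi_\mu$, then $\|\psi(tT)f\|_{\rm sq}\lesssim\|f\|$ for $f\in\overline{\operatorname{ran}T}$. If $\psi$ is non-degenerate, the reverse estimate also holds.*

**(c)** *Let $\phi$ be holomorphic on $S^o_\mu$, with $|\phi(z)-1|\lesssim|z|^\delta$ and $|\phi(z)|\lesssim|z|^{-\delta}$ for some $\delta>0$. Then $\|\widetilde N_*(\phi(tT)f)\|\approx\|f\|$ for $f\in\overline{\operatorname{ran}T}$.*

The arXiv version of [R] states the bound $1/\operatorname{dist}(\lambda,\sigma(T))$ without restricting $\lambda$. It has to be read as in (a), outside a larger bisector. Example 4 shows that the unrestricted bound is false and that (1) is sharp.

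### 1.2. Previous proofs

For $T=DB$, part (b) is due to Axelsson, Keith and McIntosh [AKM]. It contains the Kato square root theorem of Auscher, Hofmann, Lacey, McIntosh and Tchamitchian [AHLMT]. The simplest proof of this case known to me is that of Auscher, Axelsson and McIntosh [AAM]. It reduces the estimate to a Carleson condition and constructs test functions. It then uses a sectorial decomposition, a stopping time and a bootstrap, following [HM, HLM]. General local $Tb$ theorems for vector-valued square functions use the same scheme [GH].

The only proof of the full theorem known to me is Rosén's. It takes the $DB$ estimate as known and writes the resolvent of $T$ in triangular form. It then runs the Kato argument a second time for the off-diagonal entry. Its proof of (c), which builds on [AAH], uses semigroups, a Caccioppoli inequality, a Sobolev–Poincaré inequality with exponent below 2, and a change of aperture. Auscher and Stahlhut [AS, Section 9] later proved $L^p$ maximal estimates for $DB$ using adapted Hardy spaces.

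### 1.3. What is new

There are three simplifications.

1. **The general operator reduces to one operator $DB$** (Section 2). The two are intertwined by a multiplication operator, so both (b) and (c) transfer. This removes the second Kato argument and the change of aperture.
2. **We approximate the resolvent itself by its principal part** (Section 3). This step is needed for (b) anyway, and it reduces (c) to the Hardy–Littlewood theorem. No semigroup, Caccioppoli inequality or Sobolev–Poincaré inequality is used.
3. **The Carleson condition follows by telescoping** (Lemma 6). This removes the sectorial decomposition, the stopping time and the bootstrap, so it also simplifies the proof of the Kato theorem.

A reader who grants the $DB$ estimate, as [R] does, can skip Section 4.

The other ingredients are known, and we prove them where they occur. Principal parts, the mean value estimate (7) and resolvent test functions come from [AT, HM, AHLMT, AKM]. Our test functions are close to those in [AAM, R]. The exponential weight in Section 3 is the Davies–Gaffney device. Enlarging the system to pass between classes of operators appears in [AKM, AAM], for coefficients that are related to each other. Lemma 6 was suggested by the subadditive energies of homogenization theory [AKuM], and it can be viewed as a Bellman function argument in the spirit of [NT].

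### 1.4. Standard tools

Write $h_Q$ for the mean of $h$ over a cube $Q$, and $\ell(Q)$ for the side length of $Q$. Besides basic functional analysis, we use only the following facts.

* The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^2$.
* *Carleson's embedding theorem.* Suppose that numbers $a_Q\ge0$, indexed by dyadic cubes, satisfy $\sum_{P\subset Q}a_P\le C|Q|$ for all $Q$. Then $\sum_Qa_Q|h_Q|^2\le4C\|h\|^2$.
* *Elementary functional calculus* [ADM; H, Chapter 2]. Let $T$ be a closed, densely defined Hilbert space operator with $\sigma(T)\subset S_\omega$ that satisfies (1). Then the space is the topological direct sum $\ker T\oplus\overline{\operatorname{ran}T}$. For real $t$, the vector $(I+itT)^{-1}f$ tends to $f$ as $t\to0$. If $f\in\overline{\operatorname{ran}T}$, it tends to $0$ as $|t|\to\infty$. The Cauchy integral
$$\psi(T)=\frac1{2\pi i}\int_{\partial S_\tau}\psi(z)(z-T)^{-1}dz,\qquad \omega<\tau<\mu,$$
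is multiplicative on $\Psi_\mu$ and has its usual value for rational $\psi$.

For $\phi$ as in (c), the function $\psi(z)=\phi(z)-(1+iz)^{-1}$ belongs to $\Psi_\mu$, and $\phi(tT)=(I+itT)^{-1}+\psi(tT)$.

## 2. Reduction to one operator $DB$

For $\varepsilon>0$, define
$$
D=\begin{bmatrix}D_1&0\\0&D_2\end{bmatrix},\qquad
X=\begin{bmatrix}B_1&\varepsilon^{-1}I\end{bmatrix},\qquad
Y=\begin{bmatrix}I\\ \varepsilon B_2\end{bmatrix},\qquad
B=YX=\begin{bmatrix}B_1&\varepsilon^{-1}I\\ \varepsilon B_2B_1&B_2\end{bmatrix}.
$$
Then $T=XDY$, with equality of domains. Put $m=2N$ and $H=\overline{\operatorname{ran}D}$.

**Lemma 2.** *There is $\varepsilon_0>0$ such that for $0<\varepsilon\le\varepsilon_0$ the pair $(D,B)$ is admissible, with $\kappa$ independent of $\varepsilon$ and with angle $\nu\le\omega+C\varepsilon$.*

*Proof.* The condition on $D$ holds componentwise. Let $h=(h_1,h_2)\in H$. The ranges of $D_1$ and $D_2$ are orthogonal, so the entry $\varepsilon^{-1}I$ contributes nothing to $(Bh,h)$:
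$$(Bh,h)=(B_1h_1,h_1)+(B_2h_2,h_2)+\varepsilon(B_2B_1h_1,h_2).$$
The sum of the first two terms has argument in $[-\omega,\omega]$ and real part $\gtrsim\|h\|^2$. The last term is $O(\varepsilon)\|h\|^2$. ∎

For $h\in H$ we have $\kappa\|h\|\le\|Bh\|\le\|Y\|\|Xh\|$. So $XH$ is closed, and it contains $\operatorname{ran}T$. Therefore
$$\text{each } f\in\overline{\operatorname{ran}T}\text{ equals } Xh\text{ for some } h\in H\text{ with }\|h\|\lesssim\|f\|. \tag{2}$$

**Lemma 3.** *Let $z\notin S_\nu$, and let $\alpha\in(\nu,\pi/2]$ be the angle between the lines $\mathbb Rz$ and $\mathbb R$. Then $G_z=zD(I+zBD)^{-1}$ is well defined, and*
$$\|G_z\|\le\frac1{\kappa\sin(\alpha-\nu)},\qquad (I+zT)^{-1}=I-XG_zY. \tag{3}$$
*Moreover, $T$ is closed and densely defined, and $T^*=Y^*DX^*$.*

*Proof.* Let $u\in\operatorname{dom}D$ and $g=u+zBDu$. Since $(u,Du)$ is real,
$$\|g\|\|Du\|\ge|\operatorname{Im}\,z(BDu,Du)|\ge\kappa\sin(\alpha-\nu)\,|z|\,\|Du\|^2.$$
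This bounds $\|zDu\|$, and hence $\|u\|$, by a multiple of $\|g\|$. Such bounds hold uniformly with $B$ replaced by $(1-s)I+sB$, $0\le s\le1$. Since $I+zD:\operatorname{dom}D\to L^2$ is bijective, so is $I+zBD$, by the method of continuity. This proves the claims about $G_z$.

Put $J=I-XG_zY$. Then $YJ=(I-BG_z)Y=(I+zBD)^{-1}Y$. Hence $J$ maps into $\operatorname{dom}T$, and $zTJ=XG_zY=I-J$. If $(I+zT)f=0$, then $(I+zBD)Yf=0$, so $Yf=0$ and $f=-zXDYf=0$. Thus $J=(I+zT)^{-1}$, and $T$ is closed.

For $u,w\in\operatorname{dom}D$ we have $(Du,(I+\bar zB^*D)w)=((I+zBD)u,Dw)$. Hence $G_z^*=\bar zD(I+\bar zB^*D)^{-1}$. The preceding paragraph, applied to $B^*=X^*Y^*$, gives $J^*=(I+\bar zY^*DX^*)^{-1}$. In particular $J^*$ is injective. So $\operatorname{dom}T=\operatorname{ran}J$ is dense, and $T^*=Y^*DX^*$. ∎

The proof works for any factorization of $B$ into bounded operators. The factorization $B=B\cdot I$ gives, for real $t\ne0$,
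$$R_t:=(I+itDB)^{-1}=I-G_{it}B.$$
It follows that $R_tDu=(it)^{-1}G_{it}u$ for $u\in\operatorname{dom}D$. So for fixed $\varepsilon$,
$$\|R_t\|\lesssim1,\qquad\|R_tDu\|\lesssim\|u\|/|t|. \tag{4}$$
Comparing the formula for $R_t$ with (3), we obtain the intertwining relation
$$(I+itT)^{-1}X=XR_t. \tag{5}$$

**Proof of Theorem 1(a).** Let $\lambda\notin S_\omega$ and $z=-1/\lambda$, so that $\alpha>\omega$. Choose $\varepsilon=c(\alpha-\omega)$, with $c$ so small that $\varepsilon\le\varepsilon_0$ and $\alpha-\nu\ge(\alpha-\omega)/2$. Since $\|X\|\|Y\|\lesssim1/\varepsilon$, (3) gives
$$\|\lambda(\lambda-T)^{-1}\|\lesssim(\alpha-\omega)^{-2}.$$
This is (1), because $\operatorname{dist}(\lambda,S_\omega)=|\lambda|\sin(\alpha-\omega)$.

For the last inequality in (a), we check that $0\in\sigma(T)$. If $T$ were onto, then $X\operatorname{ran}D=XH=L^2$. As $X$ is injective on $H$, the range of $D$ would be closed and nonzero. This is impossible, because the spectrum of a nonzero $D$ is dilation invariant and so accumulates at $0$. ∎

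**Example 4.** Let $n=1$ and $p=-i\,d/dx$. Take $D_1=\operatorname{diag}(p,0)$, $D_2=\operatorname{diag}(0,p)$, $B_1=I$ and $B_2=\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]$. Then $\omega=0$, $T=\left[\begin{smallmatrix}p&0\\p&p\end{smallmatrix}\right]$ and $\sigma(T)=\mathbb R$. The Fourier multiplier of $(\lambda-T)^{-1}$ has the entry $\xi/(\lambda-\xi)^2$. Hence $\|(1+i\delta-T)^{-1}\|\ge\delta^{-2}$ for all $\delta>0$.

From now on we fix $\varepsilon=\varepsilon_0$. Sections 3 and 4 apply to any admissible pair $(D,B)$.

## 3. The principal part of the resolvent

If $\eta$ is a bounded scalar Lipschitz function and $u\in\operatorname{dom}D$, then
$$D(\eta u)=\eta Du+[D,\eta]u,\qquad [D,\eta]=-i\sum_j(\partial_j\eta)A_j.$$
We need two consequences of this rule. For every cube $Q$ of side $\ell$, every $t\neq0$ and $0<\theta\le1$,
$$\int_Q|R_tf|^2\lesssim\int_{\mathbb R^n} e^{-2a\operatorname{dist}(x,Q)/|t|}\,|f(x)|^2dx, \tag{6}$$
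$$|Q|\,|(Du)_Q|^2\lesssim\int_Q\Big(\theta|Du|^2+\frac{|u|^2}{\theta\ell^2}\Big). \tag{7}$$
Here $a>0$ is a small constant depending only on $(D,B)$.

To prove (6), take $\eta=e^{-a\operatorname{dist}(\cdot,Q)/|t|}$ and $w=R_tf$. Then $\eta w=R_t(\eta f+it[D,\eta]Bw)$. Hence $\|\eta w\|\le C\|\eta f\|+Ca\|\eta w\|$, and we choose $a=1/(2C)$.

To prove (7), take $\eta=\min(1,\operatorname{dist}(\cdot,Q^c)/(\theta\ell))$. Since $\int D(\eta u)=0$,
$$\int_QDu=\int_Q\big((1-\eta)Du-[D,\eta]u\big).$$
The last integrand vanishes outside a set of measure at most $2n\theta|Q|$, and $|\nabla\eta|\le1/(\theta\ell)$. The Cauchy–Schwarz inequality gives (7).

By (6), $R_t$ extends to $f\in L^2+L^\infty$ as the $L^2_{\rm loc}$ limit of $R_t(1_{\{|x|<k\}}f)$, and (6) remains valid. Applying $R_t$ to constant functions defines a matrix function $\beta_t$:
$$\beta_t(x)v=(R_tv)(x),\qquad v\in\mathbb C^m.$$
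Since $R_t$ is norm continuous in $t$, we may take $\beta_t(x)$ jointly measurable. By (6),
$$\int_Q|\beta_t|^2\lesssim|Q|\qquad\text{for every cube } Q\text{ with }\ell(Q)\ge|t|. \tag{8}$$

Let $\triangle_t$ be the set of dyadic cubes with $\ell(Q)/2<|t|\le\ell(Q)$. Define $E_tf=f_Q$ on each $Q\in\triangle_t$. Then (8) gives $\|\beta_tE_tf\|\lesssim\|E_tf\|$.

**Proposition 5.** *The operators $U_t=R_t-\beta_tE_t$ satisfy*
$$\|U_tf\|\lesssim|t|\,\|\nabla f\|\quad(f\in W^{1,2}),\qquad\qquad \|U_{\pm t}h\|_{\rm sq}\lesssim\|h\|\quad(h\in H). \tag{9}$$

*Proof.* On $Q\in\triangle_t$ we have $U_tf=R_t(f-f_Q)$. By (6) and Jensen's inequality,
$$
\begin{aligned}
\|U_tf\|^2&\lesssim\sum_{Q\in\triangle_t}\frac1{|Q|}\int_Q\int_{\mathbb R^n} e^{-2a|x-y|/|t|}\,|f(x)-f(y)|^2\,dx\,dy\\
&\le|t|^{-n}\int_{\mathbb R^n} e^{-2a|w|/|t|}\,\|f(\cdot+w)-f\|^2\,dw\ \lesssim\ t^2\|\nabla f\|^2.
\end{aligned}
$$

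For the second estimate, use the spectral theorem to write $h$ as the orthogonal sum of $h_j=1_{[2^j,2^{j+1})}(|D|)h$, $j\in\mathbb Z$. Then $h_j=Du_j$ with $\|u_j\|\le2^{-j}\|h_j\|$. Also $\|\nabla h_j\|\lesssim\|Dh_j\|\lesssim2^j\|h_j\|$.

If $2^j|t|\le1$, the first estimate gives $\|U_th_j\|\lesssim2^j|t|\,\|h_j\|$. If $2^j|t|>1$, put $\theta=(2^j|t|)^{-1}$. Then (4) gives $\|R_th_j\|\lesssim\theta\|h_j\|$, and (7), summed over $\triangle_t$, gives $\|E_th_j\|^2\lesssim\theta\|h_j\|^2$. In both cases,
$$\|U_th_j\|\lesssim k_j(t)\|h_j\|,\qquad k_j(t)=\min\big(2^j|t|,(2^j|t|)^{-1/2}\big).$$
Since $\sum_jk_j(t)\lesssim1$, Cauchy–Schwarz gives $\|U_th\|^2\lesssim\sum_jk_j(t)\|h_j\|^2$. Now integrate, using $\int_0^\infty k_j(t)\,dt/t=3$. ∎

## 4. The square function estimate for $DB$

In this section all cubes are dyadic. For a Hermitian matrix $A$, write $A[v]=\langle Av,v\rangle$.

**Lemma 6** (telescoping). *Let $\Gamma_Q\ge0$ be Hermitian $m\times m$ matrices, and put*
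$$\mathcal E_Q(b)=\frac1{|Q|}\Big(\int_Q|b|^2+\sum_{P\subset Q}|P|\,\Gamma_P[b_P]\Big),$$
*where the sum includes $P=Q$. Suppose that for each $Q$ and each $v\in\mathbb C^m$ there is $b\in L^2(Q;\mathbb C^m)$ with $b_Q=v$ and $\mathcal E_Q(b)\le K|v|^2$. Then*
$$\sum_{P\subset Q}|P|\operatorname{tr}\Gamma_P\le mK^2|Q|\qquad\text{for all }Q.$$

*Proof.* Replacing some $\Gamma_Q$ by $0$ preserves the hypothesis. By monotone convergence, we may therefore assume that $\Gamma_Q=0$ whenever $\ell(Q)\le2^{-k}$, for some $k$. For these cubes put $M_Q=I$. For larger cubes, define positive definite matrices recursively by
$$L_Q^{-1}=2^{-n}\sum_{Q'}M_{Q'}^{-1},\qquad M_Q=L_Q+\Gamma_Q,$$
where $Q'$ runs over the $2^n$ children of $Q$.

We claim that $M_Q[b_Q]\le\mathcal E_Q(b)$ for all $b$. For the small cubes this is Jensen's inequality. For the induction step, put $w=L_Qb_Q$. Completing the square gives $M[v]\ge2\operatorname{Re}\langle v,w\rangle-M^{-1}[w]$ for any $M>0$. Hence
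$$
\mathcal E_Q(b)-\Gamma_Q[b_Q]=2^{-n}\sum_{Q'}\mathcal E_{Q'}(b)
\ge2^{-n}\sum_{Q'}M_{Q'}[b_{Q'}]
\ge2\operatorname{Re}\langle b_Q,w\rangle-L_Q^{-1}[w]=L_Q[b_Q].
$$
This proves the claim. The hypothesis now gives $M_Q\le KI$.

For $\ell(Q)>2^{-k}$, put $Z_Q=L_Q^{-1}-M_Q^{-1}$. Expanding $M_Q=L_Q+\Gamma_Q$, we find
$$M_QZ_QM_Q=\Gamma_Q+\Gamma_QL_Q^{-1}\Gamma_Q\ge\Gamma_Q.$$
Thus $Z_Q\ge0$ and $\operatorname{tr}\Gamma_Q\le\operatorname{tr}(M_Q^2Z_Q)\le K^2\operatorname{tr}Z_Q$. That is,
$$|Q|\operatorname{tr}\Gamma_Q\le K^2\Big(\sum_{Q'}|Q'|\operatorname{tr}M_{Q'}^{-1}-|Q|\operatorname{tr}M_Q^{-1}\Big).$$
Sum this over the subcubes $Q$ of a given cube $Q_0$ with $\ell(Q)>2^{-k}$. The right side telescopes to $K^2|Q_0|(m-\operatorname{tr}M_{Q_0}^{-1})\le mK^2|Q_0|$. ∎

Let $q(z)=z/(1+z^2)$, and put $\Theta_t=q(tDB)=\frac i2(R_t-R_{-t})$ for $t>0$.

**Proposition 7.** *We have $\|\Theta_th\|_{\rm sq}\lesssim\|h\|$ for $h\in H$.*

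*Proof.* Write $\Theta_t=\gamma_tE_t+V_t$, where
$$\gamma_t=\tfrac i2(\beta_t-\beta_{-t}),\qquad V_t=\tfrac i2(U_t-U_{-t}).$$
Both estimates in (9) hold for $V_t$. It remains to bound
$$\|\gamma_tE_th\|_{\rm sq}^2=\sum_Q|Q|\,\Gamma_Q[h_Q],\qquad\text{where}\quad
\Gamma_Q=\frac1{|Q|}\int_{\ell(Q)/2}^{\ell(Q)}\int_Q\gamma_t^*\gamma_t\,\frac{dx\,dt}t.$$
These matrices are finite by (8), and $\Gamma_Q[v]\le|v|^2\operatorname{tr}\Gamma_Q$. By Carleson's theorem, it suffices to verify the hypothesis of Lemma 6.

Fix $Q$ of side $\ell$ and $v\in\mathbb C^m$. For $0<\theta\le1$, put
$$g=\max\big(0,1-\operatorname{dist}(\cdot,Q)/\ell\big)\,v,\qquad b=R_{\theta\ell}\,g.$$
Uniformly in $\theta$,
$$\|b\|+\|g\|+\ell\|\nabla g\|\lesssim|Q|^{1/2}|v|.$$
Also $b-g=Du$ with $u=-i\theta\ell Bb$. So (7) gives $|b_Q-v|^2\lesssim\theta|v|^2$. Fix $\theta$, independent of $Q$ and $v$, so that $|b_Q-v|\le|v|/2$. Then $|v|\le2|b_Q|$, and the linear map $v\mapsto b_Q$ is a bijection of $\mathbb C^m$.

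Next write
$$\gamma_tE_tb=\Theta_tb-V_tg-V_t(b-g).$$
We have $\Theta_tb=tR_tR_{-t}DBb$ and $\|DBb\|=\|b-g\|/(\theta\ell)$. Together with the first estimate in (9), this gives
$$\|\Theta_tb\|+\|V_tg\|\lesssim(t/\ell)\,|Q|^{1/2}|v|.$$
The second estimate in (9) applies to $b-g\in H$. Therefore
$$\sum_{P\subset Q}|P|\,\Gamma_P[b_P]\le\int_0^\ell\|\gamma_tE_tb\|^2\,\frac{dt}t\lesssim|Q||v|^2.$$
Thus $\mathcal E_Q(b)\lesssim|v|^2\le4|b_Q|^2$. Since $b_Q$ ranges over all of $\mathbb C^m$, the hypothesis of Lemma 6 holds. ∎

## 5. Proof of Theorem 1(b) and (c)

Let $f\in\overline{\operatorname{ran}T}$, and write $f=Xh$ as in (2).

### Square functions

By (5), $q(tT)f=X\Theta_th$. So Proposition 7 gives
$$\|q(tT)f\|_{\rm sq}\lesssim\|f\|.$$

The same argument applies to $T^*=Y^*DX^*$, because $X^*Y^*=B^*$ and $(D,B^*)$ is admissible. The resulting estimate extends from $\overline{\operatorname{ran}T^*}$ to all of $L^2$, since $q(tT^*)$ vanishes on $\ker T^*$.

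Now $-t\partial_t(I+t^2T^2)^{-1}=2q(tT)^2$. Also, $(I+t^2T^2)^{-1}f$ tends to $f$ as $t\to0$ and to $0$ as $t\to\infty$. Hence
$$\|f\|^2=2\int_0^\infty\big(q(tT)f,\,q(tT^*)f\big)\frac{dt}t\lesssim\|q(tT)f\|_{\rm sq}\,\|f\|.$$
This proves (b) for $\psi=q$.

To change the symbol, we use McIntosh's comparison (see [ADM]): if $\psi,\zeta\in\Psi_\mu$ and $\zeta$ is non-degenerate, then
$$\|\psi(tT)f\|_{\rm sq}\lesssim\|\zeta(tT)f\|_{\rm sq}. \tag{10}$$
Here is its proof. On the two halves of $S_\mu^o$, put $\vartheta(z)=c_\pm\overline{\zeta(\bar z)}$, where $c_\pm^{-1}=\int_0^\infty|\zeta(\pm t)|^2dt/t>0$. Then $\int_0^\infty(\vartheta\zeta)(tz)\,dt/t=1$ for real $z\ne0$, and hence on $S_\mu^o$. Fubini's theorem in the Cauchy integral gives
$$\psi(sT)f=\int_0^\infty\psi(sT)\vartheta(tT)\,\zeta(tT)f\,\frac{dt}t.$$
Moreover,
$$\|\psi(sT)\vartheta(tT)\|\lesssim\int_{\partial S_\tau}|\psi(sz)\vartheta(tz)|\frac{|dz|}{|z|}.$$
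The right side has uniformly bounded integrals with respect to $ds/s$ and with respect to $dt/t$. Schur's test gives (10).

Taking $\zeta=q$ in (10) gives the upper bound in (b). If $\psi$ is non-degenerate, exchanging the roles of $\psi$ and $q$ gives the lower bound. ∎

### Maximal functions

Let $\psi(z)=\phi(z)-(1+iz)^{-1}\in\Psi_\mu$. By (5),
$$\phi(tT)f=X\beta_tE_th+XU_th+\psi(tT)f. \tag{11}$$

For any $F$,
$$\widetilde N_*F(x)^2\lesssim\iint_{|y-x|<2s}|F_s(y)|^2\,\frac{ds\,dy}{s^{n+1}}.$$
Integrating in $x$ gives $\|\widetilde N_*F\|\lesssim\|F_t\|_{\rm sq}$. So (9) and (b) control the last two terms in (11).

For the first term, let $(s,y)\in W(t,x)$. The cube of $\triangle_s$ containing $y$ has side comparable to $t$ and lies within distance $Ct$ of $x$. Hence $|E_sh(y)|\lesssim\mathcal Mh(x)$. By (8), applied to the cube of side $2t$ centred at $x$, the mean of $|\beta_s(y)|^2$ over $W(t,x)$ is bounded. Since $X$ is a bounded multiplication operator,
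$$\widetilde N_*(X\beta_tE_th)\lesssim\mathcal Mh\quad\text{pointwise}.$$
The Hardy–Littlewood theorem now gives $\|\widetilde N_*(\phi(tT)f)\|\lesssim\|f\|$.

Conversely, for each $r>0$, Fubini's theorem gives
$$\|\widetilde N_*(\phi(tT)f)\|^2\ge\frac2{3r}\int_{r/2}^{2r}\big\|(I+isT)^{-1}f+\psi(sT)f\big\|^2ds.$$
Let $r\to0$. The resolvent term tends to $f$. The mean of $\|\psi(sT)f\|^2$ over $(r/2,2r)$ tends to $0$, because $\|\psi(tT)f\|_{\rm sq}<\infty$. So the right side tends to $\|f\|^2$. This proves (c) and completes the proof of Theorem 1. ∎
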